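\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bD}{\mathbf{D}}
\newcommand{\dsg}[1]{\mathbf{D}_{\mathrm{Sg}}(#1)}
\newcommand{\Perf}{\mathfrak{Perf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wX}{\mathfrak{X}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Sing}{Sing}

\title[Syzygies and formal completions]{Syzygies, formal completions and
triangulated categories of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

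\begin{document}

\begin{abstract}
We give a short proof of Orlov's theorem that the triangulated category of
singularities of a scheme is determined, up to direct summands, by the formal
completion along the singular locus. We insert complexes supported on this
locus between the syzygies of a given complex. The theorem then follows from
the adjunction between inverse and direct images of sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a noetherian scheme or a formal completion of one. We write
$\bD(Y)$ for the full subcategory of the bounded derived category of all
$\cO_Y$-modules formed by the complexes with coherent cohomology. For a scheme
it is equivalent to $\bD^b(\coh Y)$ (\cite{SGA}, Exp.~II, 2.2.2.1). The
complexes that are locally isomorphic to bounded complexes of free sheaves of
finite rank are called perfect. They form a triangulated subcategory
$\Perf(Y)\subset\bD(Y)$.

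\begin{definition}
The triangulated category of singularities of $Y$ is the Verdier quotient
$\dsg{Y}=\bD(Y)/\Perf(Y)$.
\end{definition}

As in \cite{Or}, condition (ELF) on a scheme means that it is separated,
noetherian and finite-dimensional, and that each coherent sheaf is a quotient
of a vector bundle.

The idempotent completion of a triangulated category $\cT$ is denoted by
$\overline{\cT}$. It is triangulated, and exact functors extend to it
\cite{BS}. A full triangulated subcategory $\cN\subset\cT$ is dense if every
object of $\cT$ is a direct summand of an object of $\cN$. In this case
$\overline{\cN}\cong\overline{\cT}$.

Let $X$ satisfy (ELF), let $Z\subset X$ be a closed subset with regular
complement $U$, and let $\kappa\colon\wX\to X$ be the formal completion along
$Z$. Orlov proved that for $Z=\Sing(X)$ the category $\overline{\dsg{X}}$
depends only on $\wX$ (\cite{Or}, Th.~2.10). We give a simpler proof of this
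result (Theorem~\ref{main}), and show along the way that $\kappa^*$ embeds
$\dsg{X}$ into $\dsg{\wX}$ (Proposition~\ref{ff}).

The proof in \cite{Or} passes through the category with supports
$\bD^b_Z(\coh X)/\Perf_Z(X)$. It requires the equivalence
$\bD^b(\coh_Z X)\cong\bD^b_Z(\coh X)$, the localization theorem
$\bD^b(\coh X)/\bD^b_Z(\coh X)\cong\bD^b(\coh U)$, an internal
characterization of $\Perf_Z(X)$, and a construction of perfect complexes with
supports from Koszul complexes (Lemmas 2.1, 2.2, 2.4 and 2.6 there). Another
approach is to use Krause's stable derived category (\cite{Kr}, \S 6), which
rests on compact generation and Neeman's localization theorem. We use none of
these results. Instead, for each $B\in\bD(X)$ we construct one sequence
$$
B=B_0\lto T_0\lto B_1\lto T_1\lto B_2\lto\cdots,
$$
where the $B_n$ are truncations of a locally free resolution of $B$ and the
$T_n$ are complexes of sheaves supported on $Z$. The terms $B_n$ compute
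morphisms in the category of singularities, while the terms $T_n$ are not
changed by completion.

The first step $B_0\to T_0\to B_1$, and the density statement it implies, are
Orlov's idea (\cite{Or}, Prop.~2.7; see also Chen's generalization
\cite{Ch}). Both authors obtain this factorization from the localization
theorem; we obtain it by extending a homotopy. Lemma~\ref{colim} is a sheaf
version of a description of morphisms that is standard for rings
\cite{KV,Ch2}. Our contribution is the observation that, once iterated, the
same factorization also gives full faithfulness.

Pull-back to the completion is studied for isolated singularities in the
appendix to \cite{KMV}, and related results for matrix factorizations are in
\cite{Pr}. A comparison of categories of singularities with supports and
torsion categories on the completion is due to Wu, Xu and Zhou; we know it
only from the account in \cite{SE}.

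\section{Syzygies and completions}

We keep the notation $X, Z, U, \wX$ of the introduction. Give $Z$ the reduced
scheme structure, and let $\cJ$ be its ideal sheaf. A \emph{torsion complex}
is a bounded complex of coherent sheaves on $X$ whose terms are supported on
$Z$, that is, are killed by a power of $\cJ$. We use the following classical
facts.
\begin{itemize}
\item[(a)] On a noetherian topological space $Y$, every abelian sheaf has zero
cohomology in degrees greater than $\dim Y$ (\cite{H}, III.2.7).
\item[(b)] Every quasi-coherent sheaf on $X$ embeds into a quasi-coherent
sheaf that is injective as an $\cO_X$-module (\cite{RD}, II.7.18).
\item[(c)] The morphism $\kappa$ is flat, and
$\kappa^*\cF\cong(\varprojlim\cF/\cJ^m\cF)|_Z$ canonically for coherent $\cF$
(\cite{EGA}, 10.8.8 and 10.8.9).
\item[(d)] All objects of $\bD(U)$ are perfect, because finitely generated
modules over a regular local ring have finite free resolutions.
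\end{itemize}

Let $Y$ be any of the ringed spaces $X$, $U$, $\wX$.

\begin{definition}
A \emph{syzygy sequence} on $Y$ is a sequence $B_0\to B_1\to\cdots$ of
morphisms in $\bD(Y)$ with perfect cones, such that for $n\ge 1$ the
cohomology of $B_n$ lies in degrees $\le -n$.
\end{definition}

Every $B\in\bD(X)$ is the term $B_0$ of a syzygy sequence. Indeed, by (ELF) we
may take $B$ to be a bounded above complex of vector bundles, and for $n\ge1$
let $B_n$ be its quotient $\cdots\to B^{-n-1}\to B^{-n}\to 0$. Restriction to
$U$ and $\kappa^*$ preserve syzygy sequences, since they are exact and
preserve perfect complexes. By the octahedral axiom, a subsequence of a syzygy
sequence is again a syzygy sequence.

\begin{lemma}\label{colim}
Let $(B_n)$ be a syzygy sequence on $Y$.
\begin{enumerate}
\item If $P$ is perfect, then $\Hom_{\bD(Y)}(P,B_n)=0$ for $n\gg0$.
\item For every $A\in\bD(Y)$, the isomorphisms $B_0\cong B_n$ in $\dsg{Y}$
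induce a bijection
$$
\varinjlim_n\Hom_{\bD(Y)}(A,B_n)\stackrel{\sim}{\lto}\Hom_{\dsg{Y}}(A,B_0).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Y$ is quasi-compact, there is an integer $c$ such that $P$ is
locally a bounded complex of free sheaves of finite rank in degrees $\ge -c$.
Then $\mathbf{R}\mathcal{H}om(P,B_n)$ has bounded cohomology, lying in degrees
$\le c-n$. Its zeroth hypercohomology group is $\Hom(P,B_n)$, and by (a) this
group vanishes for $n>c+\dim Y$.

(2) A morphism $A\to B_0$ in $\dsg{Y}$ is a fraction $fs^{-1}$, where
$f\colon A'\to B_0$ and $s$ belongs to a distinguished triangle
$P\to A'\stackrel{s}{\to}A\to P[1]$ with $P$ perfect. By (1), the composition
$P\to A'\to B_0\to B_n$ is zero for large $n$. Hence $A'\to B_n$ factors
through $s$, which proves surjectivity. If a morphism $A\to B_n$ becomes zero
in $\dsg{Y}$, then it factors through a perfect complex. By (1), its
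composition with $B_n\to B_m$ is zero for large $m$. This proves injectivity.
\end{proof}

\begin{lemma}\label{factor}
A morphism $\alpha\colon A\to B$ in $\bD(X)$ with $\alpha|_U=0$ factors
through a torsion complex.
\end{lemma}

\begin{proof}
Represent $A$ by a bounded complex of coherent sheaves. Using (b), represent
$B$ by a bounded below complex $I$ of quasi-coherent injective
$\cO_X$-modules. Then $\alpha$ is given by a chain map $a\colon A\to I$. The
terms of $I|_U$ are injective too, so $a|_U=dh+hd$ for some maps
$h^q\colon A^q|_U\to I^{q-1}|_U$.

Let $j\colon U\to X$ be the inclusion and $j_!$ the extension by zero. We can
regard $h^q$ as a map from the submodule $j_!(A^q|_U)\subset A^q$ to
$I^{q-1}$. By injectivity it extends to $\tilde h^q\colon A^q\to I^{q-1}$. The
chain map $a-d\tilde h-\tilde h d$ still represents $\alpha$, and it is zero
on $U$. Its image $T\subset I$ is a bounded complex that vanishes on $U$. The
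terms of $T$ are coherent, being images of coherent sheaves in quasi-coherent
ones. So $T$ is a torsion complex through which $\alpha$ factors.
\end{proof}

\begin{proposition}\label{chain}
For every $B\in\bD(X)$ there is a sequence
\begin{equation}\label{seq}
B=B_0\lto T_0\lto B_1\lto T_1\lto B_2\lto\cdots
\end{equation}
in $\bD(X)$ in which the $B_n$ form a syzygy sequence and the $T_n$ are
torsion complexes. In particular, $B$ is a direct summand of $T_0$ in
$\dsg{X}$.
\end{proposition}

\begin{proof}
Take a syzygy sequence with $B_0=B$. Each $B_n|_U$ is perfect by (d). So, by
Lemma~\ref{colim}(1) for $Y=U$, the morphism $B_n\to B_m$ vanishes on $U$ for
$m\gg n$. After passing to a subsequence that starts with $B_0$, all the
morphisms $B_n\to B_{n+1}$ vanish on $U$, and Lemma~\ref{factor} provides the
$T_n$. The last assertion holds because the composition $B_0\to T_0\to B_1$ is
invertible in $\dsg{X}$.
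\end{proof}

\begin{proposition}\label{ff}
The functor $\bar\kappa^*\colon\dsg{X}\to\dsg{\wX}$ induced by $\kappa^*$ is
fully faithful.
\end{proposition}

\begin{proof}
The functor $\kappa^*$ is exact by (c), and $\kappa_*$ is exact because
$\kappa$ is a closed embedding of topological spaces. Hence, applied termwise,
they are adjoint functors between the bounded derived categories of all
modules. If $T$ is a torsion complex, then by (c) the unit
$T\to\kappa_*\kappa^*T$ is an isomorphism of complexes. Therefore
$$
\kappa^*\colon\Hom_{\bD(X)}(A,T)\lto\Hom_{\bD(\wX)}(\kappa^*A,\kappa^*T)
$$
is bijective for all $A\in\bD(X)$.

Now let $A,B\in\bD(X)$. Apply $\Hom(A,-)$ to the sequence (\ref{seq}) and
$\Hom(\kappa^*A,-)$ to its inverse image. The functor $\kappa^*$ gives a map
between these two direct systems. It is bijective at every $T_n$, so it is
bijective on the colimits. Computing the same colimits along the $B_n$, we get
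$$
\varinjlim_n\Hom_{\bD(X)}(A,B_n)\stackrel{\sim}{\lto}
\varinjlim_n\Hom_{\bD(\wX)}(\kappa^*A,\kappa^*B_n).
$$
By Lemma~\ref{colim}(2) for $X$ and for $\wX$, this is the map
$\Hom_{\dsg{X}}(A,B)\to\Hom_{\dsg{\wX}}(\kappa^*A,\kappa^*B)$ given by
$\bar\kappa^*$.
\end{proof}

\begin{theorem}[Orlov]\label{main}
Let $X$ and $X'$ satisfy {\rm (ELF)}, and let $Z\subset X$ and $Z'\subset X'$
be closed subsets with regular complements, for instance the singular loci.
An isomorphism $\wX\cong\wX'$ between the formal completions along $Z$ and
$Z'$ induces an equivalence of triangulated categories
$\overline{\dsg{X}}\cong\overline{\dsg{X'}}$.
\end{theorem}

\begin{proof}
A coherent $\cO_Z$-module can be regarded as a sheaf on $X$ or as a sheaf on
$\wX$, and by (c) the functor $\kappa^*$ takes the former to the latter. Let
$\cN(X)\subset\dsg{X}$ and $\cN(\wX)\subset\dsg{\wX}$ be the strictly full
triangulated subcategories generated by these sheaves. By
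Proposition~\ref{ff}, the functor $\bar\kappa^*$ restricts to an equivalence
$\cN(X)\cong\cN(\wX)$.

A coherent sheaf $\cF$ supported on $Z$ has the finite filtration $\cJ^m\cF$,
whose quotients are coherent $\cO_Z$-modules. Thus $\cN(X)$ contains all
torsion complexes, and by Proposition~\ref{chain} it is dense in $\dsg{X}$. It
follows that
$$
\overline{\dsg{X}}\cong\overline{\cN(X)}\cong\overline{\cN(\wX)},
$$
and likewise for $X'$.

Finally, $\cN(\wX)$ is defined in terms of the locally ringed space $\wX$
alone. Indeed, since $Z$ is reduced, $\cO_Z$ is the quotient of $\cO_{\wX}$ by
the ideal of local sections whose values in all residue fields are zero. So an
isomorphism $\wX\cong\wX'$ identifies $\cN(\wX)$ with $\cN(\wX')$.
\end{proof}

If the schemes and the isomorphism $\wX\cong\wX'$ are defined over a field
$k$, then all the functors above are $k$-linear.

\section{Nisnevich neighborhoods and condition (ELF)}

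The embedding $\bar\kappa^*$ commutes with inverse images. This gives the form
of the theorem that applies, for example, to Nisnevich neighborhoods of $Z$
(compare \cite{Or}, Prop.~3.4 and Cor.~3.5).

\begin{corollary}
In the setting of Theorem~\ref{main}, let $f\colon X'\to X$ be a morphism of
finite Tor-dimension with $f^{-1}(Z)=Z'$ that induces an isomorphism
$\wX'\cong\wX$. Then $\mathbf{L}\bar f^*\colon\dsg{X}\to\dsg{X'}$ is fully
faithful and has dense image.
\end{corollary}

\begin{proof}
Identify $\wX'$ with $\wX$, and let $\kappa'\colon\wX\to X'$ be the completion
morphism. Then $\kappa=f\kappa'$, so
$(\bar\kappa')^*\circ\mathbf{L}\bar f^*\cong\bar\kappa^*$. Both
$\bar\kappa^*$ and $(\bar\kappa')^*$ are fully faithful, hence so is
$\mathbf{L}\bar f^*$. They identify $\cN(X)$ and $\cN(X')$ with $\cN(\wX)$, so
the essential image of $\mathbf{L}\bar f^*$ contains the dense subcategory
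$\cN(X')$.
\end{proof}

\begin{remark}
Separatedness was not used, and vector bundles served only to construct syzygy
sequences. By a theorem of Lipman and Neeman (\cite{LN}, Th.~4.1), for any
noetherian scheme $X$, any $B\in\bD(X)$ and any $n$ there is a morphism
$P\to B$ from a perfect complex whose cone has cohomology only in degrees
$\le -n$. Taking such cones repeatedly gives a syzygy sequence. With this
additional input, the proof of Theorem~\ref{main} applies to all noetherian
schemes of finite Krull dimension.
\end{remark}

\end{document}
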